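# The Invariance Principle for Strongly Mixing Sequences in $L^p$ and Other Smooth Banach Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For real and Hilbert-valued time series, the central limit theorem under strong mixing holds under one optimal condition, due to Doukhan, Massart and Rio. In other Banach spaces, the available criteria require a stronger type of mixing or a rate that deteriorates with the geometry of the space. We prove that the optimal condition suffices in $L^p$ and in the Schatten classes for every $2\le p<\infty$, and in every separable Banach lattice of type 2. In these spaces the partial sum process converges to a Brownian motion in the Wasserstein metric, and the compact law of the iterated logarithm holds. Under polynomial assumptions we also obtain a polynomial bound on the Prokhorov distance. The proof of this bound follows a two-step strategy of Kutta and Kokoszka: the process is discretized, and the discretization is compared with a Gaussian vector. The new ingredient is a sharp maximal inequality that controls the discretization error without any smoothness of the data.

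**Keywords:** Banach space, coupling, functional time series, invariance principle, maximal inequality, strong mixing

**MSC 2020:** 60B12, 60F17, 60G10

## 1. Introduction

Much of the inference for functional time series rests on invariance principles. Examples are change point tests in $L^2$ [1], inference in the supremum norm [11] and sequential monitoring [19]. For i.i.d. data in a Banach space of type 2, a finite second moment is all that is needed [17]. For a real, stationary, strongly mixing sequence, the corresponding requirement is
$$\int_0^1\alpha^{-1}(u)\,Q^2(u)\,du<\infty, \tag{1}$$
where $Q$ is the quantile function of $|X_0|$ and $\alpha^{-1}$ is the inverse of the mixing rate [15]. For bounded variables it reads $\sum_k\alpha(k)<\infty$. Condition (1) is optimal [4, 15], and it remains sufficient in Hilbert spaces [23]. To our knowledge, it has been open whether it suffices in $L^p$ for any $p>2$, or in any other classical non-Hilbertian space of type 2.

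We give a positive answer. First, (1) implies the invariance principle in $L^p$, $2\le p<\infty$, and in a class of spaces that includes the Sobolev spaces, Schatten classes and lattices of type 2. Among separable Banach lattices, type 2 is also necessary. Second, Rio's maximal and Rosenthal inequalities hold in these spaces, with constants that do not depend on the sequence. Third, we obtain couplings with a Brownian motion and the compact law of the iterated logarithm. Fourth, we explain why the case of a general space of type 2, which we do not settle, is tied to a problem about expander graphs.

Section 2 reviews earlier work and Section 3 fixes notation. The main results are stated in Section 4. Section 5 derives consequences, and Section 6 treats a monitoring problem. Full proofs of the main results are in the Supplementary Information.

## 2. Discussion of related research

**Function space.** The Hilbert space theory rests on a covariance inequality of Dehling and Philipp [14], which follows from Grothendieck's inequality. Under (1), the central limit theorem is proved in [23], its functional form in [7], and an almost sure invariance principle in [8]. This route is closed in other spaces, because Grothendieck's inequality characterizes Hilbert spaces up to isomorphism [20]. Results under strong mixing exist for particular objects, such as the empirical distribution function in $L^1$ [10], where one can argue pointwise.

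**Dependence.** In general Banach spaces, the classical theorems assume $\phi$- or $\beta$-mixing [12, 18]. These conditions allow a coupling with independent blocks, which can fail under strong mixing even in Hilbert spaces [13]. In 2-smooth spaces, the closest results are the projective criteria of Dedecker and Merlevède [9], Cuny [6] and Bigot [3]. They are formulated through conditional expectations such as $\mathbb E(X_k\mid X_i,\ i\le0)$. For bounded variables in $L^p$, interpolation bounds the expected norm of this quantity by $C\alpha(k)^{2/p}$. Checked lag by lag, the criteria then cover $\alpha(k)=O(k^{-\nu})$ for $\nu>p/2$. Our result covers $\nu>1$ for every $p$.

**Proof techniques.** Kutta and Kokoszka [19] avoid the coupling of infinite-dimensional blocks. They discretize the partial sum process, bound the distance of the discretization to a Gaussian law, and derive couplings only at the end. We take this plan from them for the polynomial bound on the Prokhorov distance. They work with continuous functions and control the discretization error through a Hölder condition. Here no such condition is available, and Theorem 4.2 takes its place.

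Its proof uses several known devices. Expanding a smooth power of the norm is standard [9, 25], and the dyadic grouping of lags is in the spirit of [24]. The truncation by quantiles is Rio's [29]. Lemma A.2 adapts the inequalities of Hoffmann-Jørgensen and Ottaviani; see [5] for a mixing version of the latter. Assumption 1 ii) is a variant of Pisier's notion of a curved space [27].

**Comparison to existing work.** Table 1 summarizes the situation for bounded variables.

| Paper | Space | Dependence | Requirement |
|---|---|---|---|
| [15, 28] | $\mathbb R$ | $\alpha$-mixing | $\sum\alpha(k)<\infty$ |
| [7, 8, 23] | Hilbert | $\alpha$-mixing | $\sum\alpha(k)<\infty$ |
| [12, 18] | separable Banach | $\phi$- or $\beta$-mixing | a rate and conditions on the sums |
| [3, 6, 9] | 2-smooth | projective criteria | in $L^p$, lag by lag: $\nu>p/2$ |
| [19] | continuous functions | $\alpha$-mixing | $\nu>3$, Hölder exponent above $1/2$ |
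| This work | $L^p$, Schatten classes, lattices of type 2 | $\alpha$-mixing | $\sum\alpha(k)<\infty$ |

*Table 1: Some limit theorems for dependent Banach-valued variables.*

## 3. Preliminaries

### 3.1. Notation

**Sums.** Throughout, $\mathbb B$ is a real separable Banach space with dual $\mathbb B^*$, and $(X_i)_{i\in\mathbb Z}$ is a centered, strictly stationary sequence in $\mathbb B$. We exclude the trivial case $X_0=0$. Put $S_n=X_1+\dots+X_n$ and $S_n^*=\max_{k\le n}\|S_k\|$. The partial sum process $P_n\in\mathcal C([0,1],\mathbb B)$ is the linear interpolation of the values $P_n(k/n)=S_k/\sqrt n$.

**Mixing and quantiles.** For $\sigma$-fields $\mathcal G$ and $\mathcal H$, let $\alpha(\mathcal G,\mathcal H)$ be the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over $A\in\mathcal G$ and $B\in\mathcal H$. Set $\alpha(0)=1$ and
$$\alpha(k)=\alpha\big(\sigma(X_i:i\le0),\,\sigma(X_i:i\ge k)\big),\qquad k\ge1.$$
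For $u\in[0,1)$ define
$$\alpha^{-1}(u)=\sum_{k\ge0}\mathbb I\{\alpha(k)>u\},\qquad Q(u)=\inf\{x\ge 0:\mathbb P(\|X_0\|>x)\le u\},\qquad R=\alpha^{-1}Q.$$
These functions are nonincreasing and right-continuous. Put
$$G(u)=\int_0^uQ^2,\qquad \Lambda=\int_0^1RQ=\sum_{k\ge0}G(\alpha(k)).$$
The function $G$ is concave and $G(1)=\mathbb E\|X_0\|^2$. Hence
$$\alpha(k)\le \frac{G(\alpha(k))}{G(1)}\le\frac{\Lambda}{k\,G(1)},\qquad k\ge1. \tag{2}$$
For a Borel map $g$ on $\mathbb B$, we write $\Lambda(g)$ for the integral $\Lambda$ with $Q$ replaced by the quantile function of $\|g(X_0)\|$.

### 3.2. Probability on Banach spaces

**Metrics.** We denote by $\pi_\infty$ the Prokhorov distance and by $\mathcal W_2$ the quadratic Wasserstein distance on $\mathcal C([0,1],\mathbb B)$ with the supremum norm. Markov's inequality gives $\pi_\infty^2\le\mathcal W_2$.

**Real mixing sequences.** Let $\xi,\xi'$ be real variables whose $\sigma$-fields have mixing coefficient at most $\alpha$. Rio's inequality [29] states that
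$$|\mathrm{Cov}(\xi,\xi')|\le4\int_0^\alpha Q_{|\xi|}Q_{|\xi'|}\le4\alpha^{1-1/r-1/r'}\|\xi\|_r\|\xi'\|_{r'},\qquad \tfrac1r+\tfrac1{r'}<1. \tag{3}$$
For real functions $h,h'$ with $\Lambda(h),\Lambda(h')<\infty$, the series
$$\Gamma(h,h')=\sum_{k\in\mathbb Z}\mathrm{Cov}\big(h(X_0),h'(X_k)\big)$$
therefore converges absolutely, and $\Gamma(h,h)\le8\Lambda(h)$. The centered sums of $h(X_i)$ satisfy the invariance principle [15, 29] and the law of the iterated logarithm [28], with variance $\Gamma(h,h)$.

The invariance principle extends to finitely many functions jointly. Indeed, each coordinate is tight, each increment is asymptotically normal by the Cramér–Wold device, and increments over disjoint intervals are asymptotically independent by mixing.

## 4. An invariance principle for strongly mixing sequences

### 4.1. A framework for the state space

For a finite real matrix $a=(a_{ij})$, let $\|a\|_1=\sum_{i,j}|a_{ij}|$. Let $\|a\|_\square$ be the maximum of $|\sum_{i,j}a_{ij}s_it_j|$ over all $s_i,t_j\in[-1,1]$.

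**Assumption 1.**

i) (Smoothness) For some equivalent norm and some $D\ge1$,
$$\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2,\qquad x,y\in\mathbb B.$$

ii) (Fractional Grothendieck inequality) There are $K>0$ and $\theta\in(0,1]$ such that, for all matrices $a$ and all $v_j\in\mathbb B$,
$$\sum_i\Big\|\sum_ja_{ij}v_j\Big\|\le K\,\|a\|_\square^{\theta}\,\|a\|_1^{1-\theta}\,\max_j\|v_j\|.$$

Both conditions pass to closed subspaces and to isomorphic spaces. Condition i) makes $\mathbb B$ reflexive, so $\mathbb B^*$ is separable.

**Example 1.** Condition ii) holds for every complex interpolation space $[\mathbb B_0,H]_\theta$ with $H$ a Hilbert space, regarded as a real space. To see this, consider the map $(v_j)\mapsto(\sum_ja_{ij}v_j)_i$ from $\ell_\infty$ to $\ell_1$. Its norm is at most $\|a\|_1$ on $\mathbb B_0$-valued vectors. It is at most $2\|a\|_\square$ on $H$-valued vectors, by Grothendieck's inequality. Interpolating the two bounds gives ii). This covers the following spaces.

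**i) Lebesgue and Sobolev spaces.** For $2<p<\infty$ we have $L^p=[L^\infty,L^2]_{2/p}$, and Condition i) holds with $D^2=p-1$ [2]. Sobolev spaces $W^{\eta,p}$, including fractional ones, are closed subspaces of $L^p$-spaces.

**ii) Schatten classes.** The same interpolation identity and the same value of $D$ hold for the Schatten classes $\mathcal S^p$, $2<p<\infty$ [2].

**iii) Lattices of type 2.** A separable Banach lattice of type 2 is 2-convex and $q$-concave for some $q<\infty$, and it has an equivalent norm satisfying i) [21, Section 1.f]. By Pisier's extrapolation theorem [26], its complexification is isomorphic to some $[\mathbb B_0,H]_\theta$ with $\theta>0$.

### 4.2. Bounds on the Wasserstein and Prokhorov distances

Our basic assumption on the data is condition (1).

**Assumption 2.** $\Lambda<\infty$.

For a rate of convergence we need more.

**Assumption 3.**

i) (Moments and dependence) For some $r>2$ and $\nu>r/(r-2)$, we have $\mathbb E\|X_0\|^r<\infty$ and $\alpha(k)=O(k^{-\nu})$.

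ii) (Approximation) There are subspaces $E_d\subset\mathbb B$ with $\dim E_d\le d$ and a number $\beta>0$ such that $\mathbb E\,\mathrm{dist}(X_0,E_d)=O(d^{-\beta})$.

Part i) implies Assumption 2.

**Theorem 4.1.** *Suppose that Assumptions 1 and 2 hold. Then there is a centered Brownian motion $W$ in $\mathbb B$ with $\mathbb E f(W(1))f'(W(1))=\Gamma(f,f')$ for $f,f'\in\mathbb B^*$, and*
$$\mathcal W_2(P_n,W)\to0 .$$
*If Assumption 3 also holds, then $\pi_\infty(P_n,W)\le Cn^{-\tau}$ for some $C,\tau>0$.*

The first assertion places no restriction on $X_0$ other than through the law of its norm. We do not optimize $\tau$. The main ingredient is the following inequality, which for $\mathbb B=\mathbb R$ is due to Rio [29].

**Theorem 4.2.** *Suppose that Assumptions 1 and 2 hold. For every $s\ge2$ there is a constant $C$, depending only on $s$ and $\mathbb B$, such that*
$$\mathbb E(S_n^*)^s\le C\Big\{(n\Lambda)^{s/2}+n\int_0^1R^{s-1}Q\Big\}.$$
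*In particular, $\mathbb E(S_n^*)^2\le Cn\Lambda$.*

**Outline of the proof of Theorem 4.1.** We replace $X_i$ by $g(X_i)$, where $g$ takes values in a finite-dimensional subspace. Let $P_n^g$ and $W^g$ be the corresponding processes.

*Step 1.* Theorem 4.2 bounds $P_n-P_n^g$ by $C\Lambda(\mathrm{id}-g)^{1/2}$, uniformly in $n$. To prove that theorem, we expand $\|S_n\|^2$ into covariances between whole blocks of length $L=1,2,4,\dots$ that are a distance $L$ apart. A single covariance gains only the factor $\alpha(L)^\theta$. For blocks of typical size this is enough, since these factors are summable over dyadic $L$.

Unusually large blocks are handled through their norms. These are real variables, so strong mixing applies to them at full strength. The two estimates combine to an inequality of the form $V\le C\Lambda+V/2$ for $V=\max_{k\le n}\mathbb E\|S_k\|^2/k$.

*Step 2.* We compare $P_n^g$ with $W^g$ in finite dimension. For the rate, the dimension grows like a small power of $n$, as in [19].

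*Step 3.* The bound of Step 1 passes to the Gaussian limits. This constructs $W$ and controls $W-W^g$. $\square$

## 5. Mathematical consequences

**Couplings and a characterization.** By Theorem 4.1, $P_n$ and $W$ can be coupled so that $\mathbb E\sup_t\|P_n(t)-W(t)\|^2\to0$. Under Assumption 3, Strassen's theorem gives a coupling in which the uniform distance exceeds $Cn^{-\tau}$ with probability at most $Cn^{-\tau}$. For lattices we obtain the exact analogue of the theorem of Hoffmann-Jørgensen and Pisier.

**Corollary 1.** *A separable Banach lattice has type 2 if and only if every centered, strictly stationary sequence in it with $\Lambda<\infty$ satisfies the central limit theorem.*

*Proof.* Type 2 is sufficient by Example 1 iii) and Theorem 4.1. For i.i.d. variables $\Lambda=\mathbb E\|X_0\|^2$, so it is necessary by [17]. $\square$

**Hölder functions and random matrices.** Let the $X_i$ be $\gamma$-Hölder functions on $[0,1]^d$, $0<\gamma\le1$, and suppose that $\Lambda<\infty$ for the Hölder norm. Given $\gamma'\in(0,\gamma)$, choose $\eta<\gamma$ and $p\ge2$ with $\eta-d/p>\gamma'$. The embeddings $\mathcal C^\gamma\subset W^{\eta,p}\subset\mathcal C^{\gamma'}$ give the invariance principle in the $\gamma'$-Hölder norm, whatever the values of $\gamma$ and $d$.

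For $d\times d$ random matrices, compute $\Lambda$ with the operator norm and apply Theorem 4.2 in $\mathcal S^p$. This gives, for every $p\ge2$,
$$\mathbb E\max_{k\le n}\|S_k\|_{op}^2\le C_p\,d^{2/p}\,n\Lambda .$$

**A compact law of the iterated logarithm.**

**Corollary 2.** *Under Assumptions 1 and 2, the sequence $S_n/\sqrt{2n\log\log n}$ is almost surely relatively compact, and*
$$\limsup_{n}\frac{\|S_n\|}{\sqrt{2n\log\log n}}=\sup_{\|f\|\le1}\Gamma(f,f)^{1/2}\qquad a.s.$$

*Proof.* We first show that, for a constant $C$ depending only on $\mathbb B$,
$$\limsup_n\frac{S_n^*}{\sqrt{n\log\log n}}\le C\sqrt\Lambda\qquad a.s. \tag{4}$$
We may use the norm of Assumption 1 i), take $\theta\le1/4$, scale so that $\Lambda=1$, and let $n=2^j$. Implied constants in $O(\cdot)$ may depend on the sequence.

Put $\varphi=\log\log n$, $b=\sqrt{n/\varphi}$, $q=2^{\lceil(1-\theta/4)j\rceil}$ and $m=n/q\le n^{\theta/4}$. Let $Z_k$ be the sum over the $k$th block of length $q$, and let $Z_k^*$ be the largest norm of a partial sum within that block. With $\mathcal G_k=\sigma(X_i:i\le kq)$, set
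$$Z_k'=Z_k\mathbb I\{\|Z_k\|\le b\},\qquad D_k=Z_k'-\mathbb E(Z_k'\mid\mathcal G_{k-2}).$$
Then $S_n^*\le\max_{l\le m}\|\sum_{k\le l}D_k\|+b+T_1+T_2$, where
$$T_1=\sum_{k\le m}\|\mathbb E(Z_k'\mid\mathcal G_{k-2})-\mathbb EZ_k'\|,\qquad T_2=\sum_{k\le m}\big(2Z_k^*\mathbb I\{Z_k^*>b\}+\mathbb EZ_k^*\mathbb I\{Z_k^*>b\}\big).$$

Apply (A.2) with $V=Z_k'$ and with $U$ the norming functional of the $k$th vector in $T_1$. Together with (2), this gives $\mathbb ET_1\le Cmb\,\alpha(q)^\theta=O(n^{1/2-\theta/2})$.

For $T_2$ we use the tail bound (A.9), the function $\kappa$ of (A.3), and the inequality $\mathbb ES_q^*\mathbb I\{S_q^*>b\}\le2\int_{b/2}^\infty\mathbb P(S_q^*>\lambda)\,d\lambda$. Since $m/\sqrt{n\varphi}=b/q$,
$$\frac{\mathbb ET_2}{\sqrt{n\varphi}}\le C\frac q{b^2}+Cb\int_{b/10}^\infty\frac{\kappa(\lambda)}{\lambda^2}\,d\lambda .$$
The first term is summable in $j$. So is the second, because $b$ grows geometrically in $j$ and $\int_0^\infty\kappa(\lambda)\lambda^{-1}d\lambda=1$. Hence $T_1+T_2=o(\sqrt{n\varphi})$ almost surely.

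The $D_k$ with odd indices are martingale differences bounded by $2b$, and so are those with even indices. By (3), the conditional expectation $\mathbb E(\|Z_k'\|^2\mid\mathcal G_{k-2})$ differs from its mean by at most $4b^2\alpha(q)$ in $L^1$. By Theorem 4.2, $m\,\mathbb E\|Z_1'\|^2\le Cn$. Consequently
$$\sum_k\mathbb E(\|D_k\|^2\mid\mathcal G_{k-2})\le C_1n$$
outside an event of probability $O(n^{-1/2})$, where $C_1$ depends only on $\mathbb B$.

Pinelis [25, Theorem 3.4] proved the following. If a martingale in $\mathbb B$ has increments bounded by $b'$ and conditional second moments summing to at most $v$, then its maximal norm exceeds $x$ with probability at most $2\exp\{-x^2/(2D^2v+2b'x/3)\}$. We apply this to both martingales, stopped before their conditional second moments exceed $C_1n$, with $x=C\sqrt{n\varphi}$. For large $C$ the bound is $2e^{-2\varphi}=O(j^{-2})$. The Borel–Cantelli lemma gives (4).

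Now apply (4) to the maps $g_j$ and $\mathrm{id}-g_j$ of Section A.3, after centering. Almost surely, for each $j$, the normalized sums are eventually within $C\Lambda(\mathrm{id}-g_j)^{1/2}+1/j$ of a bounded finite-dimensional set. Hence they are relatively compact. The value of the limit superior follows from the real law of the iterated logarithm, applied to a countable dense subset of the unit ball of $\mathbb B^*$. $\square$

**The role of Assumption 1 ii).** The next result shows that a restriction of this kind is relevant even under geometric mixing.

**Proposition 5.1.** *Let $Y^{(j)}$, $j\ge1$, be finite stationary Markov chains whose transition operators have norm at most $\rho<1$ on centered $L^2$ functions. Suppose that there are maps $f_j$ into the unit ball of $\mathbb B$ with*
$$\mathbb Ef_j(Y_0^{(j)})=0,\qquad \mathbb E\|f_j(Y_0^{(j)})\|\ge c>0,\qquad \epsilon_j:=\mathbb E\|f_j(Y_1^{(j)})-f_j(Y_0^{(j)})\|\to0.$$
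*Then there is a bounded, centered, stationary sequence in $\mathbb B$ with $\alpha(k)\le\rho^k$ for which $S_n/\sqrt n$ is not tight.*

*Proof.* Pass to a subsequence with $8^j\epsilon_j\le c/4$, take the chains independent, and put $X_i=\sum_j2^{-j}f_j(Y_i^{(j)})$. The transition operator of the product chain also has norm at most $\rho$ on centered functions, so $\alpha(k)\le\rho^k$.

Let tildes denote independent copies, put $n=8^j$, and let
$$A_j=\frac1n\sum_{i\le n}\big(f_j(Y_i^{(j)})-f_j(\tilde Y_i^{(j)})\big).$$
Then $\|A_j\|\le2$ and $\mathbb E\|A_j\|\ge c-2n\epsilon_j\ge c/2$, so $\mathbb P(\|A_j\|\ge c/4)\ge c/8$. The difference $S_n-\tilde S_n$ equals $2^{-j}nA_j$ plus an independent symmetric term. Thus $\|S_n-\tilde S_n\|/\sqrt n\ge c\,2^{j/2}/4$ with probability at least $c/16$. $\square$

The hypothesis says that a family of expanders violates a Poincaré inequality with values in $\mathbb B$. Removing Condition ii) from Theorem 4.1 would therefore exclude such expanders in all 2-smooth spaces. This is a case of the problem whether every expander is a super-expander [22], and we know of no solution.

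## 6. Monitoring in non-Hilbertian norms

We observe $\xi_i=\mu_i+X_i$, where the mean is constant for $i\le n$. Later observations are monitored without a fixed end, using the detector of [19] with the norm of $\mathbb B$:
$$T_n(k)=\frac{\big\|\frac kn\sum_{i\le n}\xi_i-\sum_{i=n+1}^{n+k}\xi_i\big\|}{\sqrt n\,(1+k/n)},\qquad k\ge1 .$$

**Theorem 6.1.** *Suppose that Assumptions 1 and 2 hold. If the mean never changes, then $\sup_kT_n(k)$ converges in distribution to $\sup_{t\le1}\|W(t)\|$. If it changes once, by $\delta_n$, and $\sqrt n\|\delta_n\|\to\infty$, then $\sup_kT_n(k)\to\infty$ in probability.*

*Proof.* Extend $P_n$ and $W$ to $[0,\infty)$. Without a change, $T_n(k)=\|P_n(1)-P_n(t)/t\|$ with $t=1+k/n$. Applying Theorem 4.2 on the intervals $[2^jT,2^{j+1}T]$ gives
$$\mathbb E\sup_{t\ge T}\|P_n(t)/t\|^2\le C\Lambda/T,$$
and the same bound holds for $W$. Theorem 4.1, rescaled to $[0,T]$, then yields the limit $\sup_{t\ge1}\|W(1)-W(t)/t\|$. By time inversion and time reversal, this has the stated law.

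If the change occurs after time $n+k^*$, the deterministic part of the detector at $k=n+2k^*$ has norm $\sqrt n\|\delta_n\|/2$. The random part is bounded in probability by the first assertion. $\square$

# Supplementary Information

## Appendix A. Proofs of Theorems 4.1 and 4.2

### A.1. Preliminaries

We use the norm of Assumption 1 i). Since $\|a\|_\square\le\|a\|_1$, we may assume that $\theta\le1/4$. In Sections A.1 and A.2, constants $C$ depend only on $\mathbb B$, and on $s$ where it appears.

Let $\psi(x)=\|x\|^2$. For any subgradient $\psi'(x)$, convexity and Assumption 1 i) give the first two inequalities in
$$0\le\psi(x+y)-\psi(x)-\psi'(x)y\le2D^2\|y\|^2,\qquad\|\psi'(z)-\psi'(x)\|\le8D^2\|z-x\|. \tag{A.1}$$
For the last one, take $\|y\|=\|z-x\|$. Then
$$(\psi'(z)-\psi'(x))y\le\psi(z+y)-\psi(x)-\psi'(x)(z+y-x)\le8D^2\|z-x\|^2.$$

For $\alpha,t\ge0$, put $w_\alpha(t)=\min(t,\alpha^\theta t^{1-\theta})$. This function is nondecreasing, concave and subadditive in $t$. For $U$ in $\mathbb B^*$ and $V$ in $\mathbb B$, write $\mathrm{Cov}(U,V)=\mathbb E\langle U,V\rangle-\langle\mathbb EU,\mathbb EV\rangle$.

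**Lemma A.1.** *Let $\alpha(\sigma(U),\sigma(V))\le\alpha$. If $\|U\|\le x$, $\|V\|\le y$, and one of $U,V$ is nonzero with probability at most $t$, then*
$$|\mathrm{Cov}(U,V)|\le Cxy\,w_\alpha(t). \tag{A.2}$$
*If instead the tails of $\|U\|$ and $\|V\|$ are both bounded by the tail of a square integrable variable $M$, then*
$$|\mathrm{Cov}(U,V)|\le C\int_0^\infty\lambda\,w_\alpha\big(\mathbb P(M>\lambda)\big)\,d\lambda .$$

*Proof.* For (A.2) we may assume, by approximation, that $U$ and $V$ take finitely many values. Let $u_i$ and $v_j$ be the nonzero ones, and put
$$a_{ij}=\mathbb P(U=u_i,V=v_j)-\mathbb P(U=u_i)\mathbb P(V=v_j).$$
Then $\|a\|_1\le2t$, and $\|a\|_\square\le4\alpha$ by (3). Moreover, $|\mathrm{Cov}(U,V)|\le x\sum_i\|\sum_ja_{ij}v_j\|$. Assumption 1 ii) and the triangle inequality give the two bounds in (A.2).

For the second claim, let $U_k=U\,\mathbb I\{2^k<\|U\|\le2^{k+1}\}$ for $k\in\mathbb Z$, and define $V_k$ likewise. Then
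$$\mathrm{Cov}(U,V)=\sum_k\Big\{\mathrm{Cov}\Big(U_k,\sum_{l\le k}V_l\Big)+\mathrm{Cov}\Big(\sum_{l<k}U_l,V_k\Big)\Big\}.$$
By (A.2), the $k$th term is at most $C4^kw_\alpha(\mathbb P(M>2^k))$ in absolute value. Monotonicity bounds the sum by the stated integral. $\square$

Next, put $R_n=\min(\alpha^{-1},n)\,Q$ and
$$e_n(\lambda)=\frac n\lambda\int_0^1Q\,\mathbb I\{R_n>\lambda\},\qquad\kappa(\lambda)=\lambda\int_0^1Q\,\mathbb I\{R>\lambda\}. \tag{A.3}$$
Then $e_n(\lambda)\le n\kappa(\lambda)/\lambda^2$, and $\int_0^\infty\kappa(\lambda)\lambda^{-1}d\lambda=\Lambda$ by Fubini's theorem. The following lemma holds in every separable Banach space.

**Lemma A.2.** *For all $n\ge1$ and $\lambda>0$,*
$$\mathbb P(S_n^*>5\lambda)\le\mathbb P(S_n^*>\lambda)^2+5e_n(\lambda), \tag{A.4}$$
$$\mathbb P(S_n^*>5\lambda)\,\min_{k\le n}\mathbb P(\|S_k\|\le\lambda)\le\mathbb P(\|S_n\|>\lambda)+5e_n(\lambda). \tag{A.5}$$

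*Proof.* Write $\{R_n>\lambda\}=[0,u)$. If $u=1$, then $e_n(\lambda)=n\mathbb E\|X_0\|/\lambda\ge\mathbb P(S_n^*>\lambda)$, and both claims hold.

Otherwise $R_n(u)\le\lambda$. Put $T=Q(u)$ and
$$\Omega_0=\Big\{\sum_{i\le n}\|X_i\|\,\mathbb I\{\|X_i\|>T\}\le\lambda\Big\}.$$
Since $\mathbb P(\|X_0\|>T)\le u$, Markov's inequality gives $\mathbb P(\Omega_0^c)\le e_n(\lambda)$. If $nT\le\lambda$, then $S_n^*\le2\lambda$ on $\Omega_0$, and both claims hold again.

In the remaining case put $q=\lfloor\lambda/T\rfloor<n$. From $R_n(u)\le\lambda$ we get $q\ge\alpha^{-1}(u)\ge1$. Hence $\alpha(q)\le u$, $q\ge\lambda/(2T)$, and
$$\lceil n/q\rceil\,\alpha(q)\le4nTu/\lambda\le4e_n(\lambda).$$
On $\Omega_0$, every sum of at most $2q$ of the variables $X_1,\dots,X_n$ has norm at most $3\lambda$.

Given a level $x$, let $A_j$ be the event that the first $k\le n$ with $\|S_k\|>x$ lies in $((j-1)q,jq]$. These events are disjoint, and their union is $\{S_n^*>x\}$. Put $n_j=\min((j+1)q,n)$. The mixing coefficient between $A_j$ and the variables $X_i$, $n_j<i\le n$, is at most $\alpha(q)$.

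For (A.4), take $x=\lambda$. On $A_j\cap\Omega_0$ we have $\|S_k\|\le4\lambda$ for all $k\le n_j$. So $S_n^*>5\lambda$ forces $\max_{n_j<k\le n}\|S_k-S_{n_j}\|>\lambda$. By stationarity this last event has probability at most $\mathbb P(S_n^*>\lambda)$. Factorize its intersection with $A_j$ at cost $\alpha(q)$, and sum over $j$.

For (A.5), take $x=5\lambda$. On $A_j\cap\Omega_0\cap\{\|S_n-S_{n_j}\|\le\lambda\}$ we have $\|S_n\|>\lambda$. Factorize the probability of $A_j\cap\{\|S_n-S_{n_j}\|\le\lambda\}$ at cost $\alpha(q)$, and sum over $j$. $\square$

### A.2. Proof of Theorem 4.2

Put $V_n=\max_{k\le n}\mathbb E\|S_k\|^2/k$. This is finite, since $V_n\le nG(1)$. The letter $L$ always runs over $1,2,4,\dots$

**Step 1: Tails in terms of $V_n$.** For $\lambda^2\ge2nV_n$, the minimum in (A.5) is at least $1/2$. We integrate (A.5) against $2\lambda\,d\lambda$ over this range and use $\int_0^\infty\lambda e_n(\lambda)\,d\lambda\le n\Lambda$. This gives $\mathbb E(S_n^*)^2\le100nV_n+500n\Lambda$. Chebyshev's inequality and (A.4) then yield
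$$\mathbb P(S_n^*>5\lambda)\le\min\Big\{1,\,C\Big(\frac{n(V_n+\Lambda)}{\lambda^2}\Big)^2\Big\}+5e_n(\lambda). \tag{A.6}$$

**Step 2: Reduction to blocks.** Let $H_j=\psi'(S_j)$, with $S_j=0$ and $H_j=0$ for $j\le0$. By (A.1),
$$\mathbb E\|S_n\|^2\le CnG(1)+\sum_{i\le n}\mathbb E\langle H_{i-2},X_i\rangle .$$
Put $t_L(i)=(\lceil i/L\rceil-2)L$. Then $t_1(i)=i-2$, and $t_L(i)\le0$ for large $L$. Hence
$$H_{i-2}=\sum_L\big(H_{t_L(i)}-H_{t_{2L}(i)}\big).$$
For $i$ in the block $((k-1)L,kL]$ we have $t_L(i)=(k-2)L$. Moreover, $t_{2L}(i)$ equals $(k-3)L$ for odd $k$ and $(k-4)L$ for even $k$. So the $L$th term does not depend on the position of $i$ in the block, and it vanishes for $k\le2$.

For $k\ge3$ this term is a sum of at most two increments $H_{lL}-H_{(l-1)L}$ with $l\le k-2$. By (A.1), each has norm at most $8D^2\|S_{lL}-S_{(l-1)L}\|$. It is paired with the centered sum of the $X_i$, $i\le n$, in the $k$th block. The mixing coefficient between the two is at most $\alpha(L)$.

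At most $n/L$ values of $k$ contribute, and only scales $L<n$ occur. Lemma A.1 therefore gives
$$\frac{\mathbb E\|S_n\|^2}n\le CG(1)+C\sum_{L<n}\frac{c_L}L,\qquad c_L=\int_0^\infty\lambda\,w_{\alpha(L)}\big(\mathbb P(S_L^*>\lambda)\big)\,d\lambda . \tag{A.7}$$

**Step 3: The contribution of one scale.** Since $w_\alpha(t)\le t$, we have the crude bound $c_L\le\mathbb E(S_L^*)^2\le L^2G(1)$.

For a finer bound, insert (A.6) and use subadditivity. The first term of (A.6) contributes at most $C\alpha(L)^\theta L(V_L+\Lambda)$; the integral converges because $4(1-\theta)>2$. Thus
$$c_L\le C\alpha(L)^\theta L(V_L+\Lambda)+C\,b_L,\qquad b_L=\int_0^\infty\lambda\,w_{\alpha(L)}(e_L(\lambda))\,d\lambda .$$
We claim that
$$\sum_Lb_L/L\le C\Lambda . \tag{A.8}$$
Scales with $\alpha(L)=0$ contribute nothing. For the others put
$$\lambda_L=LQ(\alpha(L)),\qquad g_L=LG(\alpha(L)).$$
Then $\lambda_{2L}\ge2\lambda_L$, and $\sum_Lg_L\le2\Lambda$ by monotonicity of $\alpha$.

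If $R_L(u)>\lambda_L$, then $Q(u)>Q(\alpha(L))$, and so $u<\alpha(L)$. The range $\lambda>\lambda_L$ therefore contributes to $b_L$ at most
$$\int_{\lambda_L}^\infty\lambda e_L(\lambda)\,d\lambda\le L\int_0^{\alpha(L)}QR_L\le Lg_L .$$
For $0<\lambda\le\lambda_L$, note that $\alpha(L)Q^2(\alpha(L))\le G(\alpha(L))$, which means $\alpha(L)\le Lg_L/\lambda_L^2$. Hence
$$\lambda^2w_{\alpha(L)}(e_L(\lambda))\le\lambda^2\Big(\frac{Lg_L}{\lambda_L^2}\Big)^{\theta}\Big(\frac{L\kappa(\lambda)}{\lambda^2}\Big)^{1-\theta}\le L\,\big(g_L+\kappa(\lambda)\big)\Big(\frac\lambda{\lambda_L}\Big)^{2\theta}.$$
Integrating against $d\lambda/\lambda$ and summing over $L$, we obtain
$$\sum_L\frac{b_L}L\le\Big(1+\frac1{2\theta}\Big)\sum_Lg_L+\int_0^\infty\kappa(\lambda)\sum_{L:\,\lambda_L\ge\lambda}\Big(\frac\lambda{\lambda_L}\Big)^{2\theta}\frac{d\lambda}\lambda .$$
The inner sum is at most $(1-4^{-\theta})^{-1}$, because $\lambda_{2L}\ge2\lambda_L$. This proves (A.8).

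**Step 4: Closing the estimate.** Let $A\ge1$ and $L_0=A\Lambda/G(1)$. The crude bound gives $\sum_{L\le L_0}c_L/L\le2A\Lambda$. By (2), $\alpha(L)\le L_0/(AL)$, so
$$\sum_{L>L_0}\alpha(L)^\theta\le CA^{-\theta}.$$
Apply (A.7) to every $k\le n$ and use (A.8). This gives
$$V_n\le CA\Lambda+CA^{-\theta}(V_n+\Lambda),$$
with $C$ independent of $A$. Choose $A$ so that $CA^{-\theta}\le1/2$. Since $V_n$ is finite, we conclude that $V_n\le C\Lambda$. Step 1 now yields $\mathbb E(S_n^*)^2\le Cn\Lambda$ and
$$\mathbb P(S_n^*>5\lambda)\le C\Big(\frac{n\Lambda}{\lambda^2}\Big)^2+\frac{5n\kappa(\lambda)}{\lambda^2}. \tag{A.9}$$

**Step 5: Higher moments.** Suppose that $\int R^{s-1}Q<\infty$, so that $\mathbb E(S_n^*)^s<\infty$. Put $\lambda_0^2=2\cdot5^s\,\mathbb E(S_n^*)^2$. Then $\mathbb P(S_n^*>\lambda)\le5^{-s}/2$ for $\lambda\ge\lambda_0$. Integrating (A.4) against $s\lambda^{s-1}d\lambda$ gives
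$$5^{-s}\,\mathbb E(S_n^*)^s\le\lambda_0^s+\tfrac12\,5^{-s}\,\mathbb E(S_n^*)^s+\frac{5s}{s-1}\,n\int_0^1R^{s-1}Q .$$
Rearranging completes the proof. $\square$

### A.3. Proof of Theorem 4.1: convergence

For a Borel map $g:\mathbb B\to\mathbb B$, let $P_n^g$ be the partial sum process of $g(X_i)-\mathbb Eg(X_0)$. We need two elementary properties of $\Lambda(\cdot)$.

First, centering increases $\Lambda(g)$ by a factor of at most 4. This holds because $\alpha^{-1}$ and the quantile function $Q_g$ are both nonincreasing, so that $\int\alpha^{-1}\int Q_g^2\le\Lambda(g)$. Second, $\Lambda(g+g')\le4\Lambda(g)+4\Lambda(g')$, because $Q_{g+g'}(u)\le Q_g(u/2)+Q_{g'}(u/2)$.

**Step 1.** Theorem 4.2 gives, for all $n$,
$$\mathbb E\sup_t\|P_n(t)-P_n^g(t)\|^2\le C\Lambda(\mathrm{id}-g). \tag{A.10}$$
Let $(x_j)$ be dense in $\mathbb B$, and let $g_j(x)$ be the first nearest point to $x$ in the list $0,x_1,\dots,x_j$. Then $\|x-g_j(x)\|\le\|x\|$ and $g_j(x)\to x$. By dominated convergence, $\Lambda(\mathrm{id}-g_j)\to0$.

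**Step 2.** Let $B(t,h)$ be a centered Gaussian family with covariance $\min(t,t')\Gamma(h,h')$, indexed by $t\in[0,1]$ and real functions $h$ with $\Lambda(h)<\infty$. We take versions that are continuous in $t$. For a finite sum $g=\sum_iy_ih_i$ with $y_i\in\mathbb B$, put $W^g=\sum_iy_iB(\cdot,h_i)$. This is almost surely linear in $g$. By Section 3.2, $P_n^g$ converges in distribution to $W^g$.

**Step 3.** Theorem 4.2 and Fatou's lemma give $\mathbb E\sup_t\|W^g(t)\|^2\le C\Lambda(g)$. Hence $(W^{g_j})_j$ is a Cauchy sequence in $L^2(\Omega;\mathcal C([0,1],\mathbb B))$. Its limit $W$ is a Brownian motion. It has covariance $\Gamma$, because $\Gamma(h,h)\le8\Lambda(h)$. For every $g$ as in Step 2,
$$\mathbb E\sup_t\|W(t)-W^g(t)\|^2\le C\Lambda(\mathrm{id}-g). \tag{A.11}$$
Combining (A.10) and (A.11), we get
$$\pi_\infty(P_n,W)\le\pi_\infty(P_n^g,W^g)+C\Lambda(\mathrm{id}-g)^{1/4}. \tag{A.12}$$
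Take $g=g_j$, let $n\to\infty$ and then $j\to\infty$. This proves weak convergence.

Finally, (A.9) shows that, uniformly in $n$,
$$\frac1n\int_{x\sqrt n}^\infty\lambda\,\mathbb P(S_n^*>5\lambda)\,d\lambda\le\frac{C\Lambda^2}{x^2}+5\int_x^\infty\frac{\kappa(\lambda)}\lambda\,d\lambda\longrightarrow0\qquad(x\to\infty).$$
So $(S_n^*)^2/n$ is uniformly integrable, and the convergence holds in $\mathcal W_2$. $\square$

### A.4. Proof of Theorem 4.1: the rate

Constants may now depend on the sequence, but not on $n$ or $d$, and $n$ is large. By Assumption 3, $\alpha^{-1}(u)\le Cu^{-1/\nu}$ and $Q(u)\le Cu^{-1/r}$, with $1/\nu+2/r<1$. Fix $s\in(2,3]$ with $(s-1)/\nu+s/r<1$, so that $\int R^{s-1}Q<\infty$.

**Discretization in space.** Let $g$ be a Borel choice of a nearest point in $E_d$. The quantile function of $\|X_0-g(X_0)\|$ is at most $C\min(u^{-1/r},d^{-\beta}u^{-1})$. Bounding this minimum by a weighted geometric mean gives $\Lambda(\mathrm{id}-g)\le Cd^{-c_0}$ for some $c_0>0$.

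Put $Y_i=g(X_i)-\mathbb Eg(X_0)$. Since $\|g(x)\|\le2\|x\|$, Theorem 4.2 and Fatou's lemma give
$$\mathbb E\max_{k\le l}\|Y_1+\dots+Y_k\|^s\le Cl^{s/2},\qquad\mathbb E\sup_t\|W^g(t)\|^s\le C. \tag{A.13}$$

**Discretization in time.** An Auerbach basis of $E_d$ provides at most $d$ functionals $h_i$ of norm one such that $\|x\|\le d\max_i|h_i(x)|$ on $E_d$. Consider the vectors
$$\mathbf V=\big(n^{-1/2}h_i(Y_1+\dots+Y_{\lfloor jn/d\rfloor})\big)_{i,\,j\le d},\qquad\mathbf V'=\big(h_i(W^g(j/d))\big)_{i,\,j\le d}.$$
Their dimension is $\Delta\le d^2$, and we use the maximum norm $|\cdot|$. They determine polygonal paths with vertices at the times $j/d$. By (A.13), summed over the $d$ time cells, these paths approximate $P_n^g$ and $W^g$ uniformly, with error at most $Cd^{1/s-1/2}$ in $L^s$. With (A.12) we obtain, for some $c_1>0$,
$$\pi_\infty(P_n,W)\le Cd^{-c_1}+d\,\pi(\mathbf V,\mathbf V'), \tag{A.14}$$
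where $\pi$ is the Prokhorov distance on $(\mathbb R^\Delta,|\cdot|)$.

**Gaussian approximation.** Let $0<\varepsilon\le c<1/8$, and put $d=\lfloor n^\varepsilon\rfloor$, $m=d\lfloor n^c\rfloor$ and $q=\lfloor\sqrt n\rfloor$. For $k\le m$, let $I_k=(\lfloor(k-1)n/m\rfloor,\lfloor kn/m\rfloor-q]$ and
$$\zeta_k(i,j)=\mathbb I\Big\{\frac km\le\frac jd\Big\}\frac1{\sqrt n}\sum_{l\in I_k}h_i(Y_l),\qquad\zeta_k'(i,j)=\mathbb I\Big\{\frac km\le\frac jd\Big\}\,h_i\Big(W^g\big(\tfrac km\big)-W^g\big(\tfrac{k-1}m\big)\Big).$$
We take $W^g$ independent of the data. Then $\mathbf V'=\sum_k\zeta_k'$, and (A.13) gives
$$\mathbb E\Big|\mathbf V-\sum_k\zeta_k\Big|\le Cmn^{-1/4},\qquad\mathbb E|\zeta_k|^s+\mathbb E|\zeta_k'|^s\le Cm^{-s/2}.$$
By (3), the covariances of the $h_i(Y_l)$ at lag $l$ are $O(l^{-\nu(1-2/r)})$, and $\nu(1-2/r)>1$. Also $|I_k|/n=1/m+O(n^{-1/2})$. The covariance matrices of $\zeta_k$ and $\zeta_k'$ therefore differ entrywise by at most $Cn^{-c_2}$, where $c_2>0$ depends only on $\nu$ and $r$.

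Let $\phi_0$ be 1-Lipschitz and bounded by 1, and let $\phi$ be its convolution with $\mathcal N(0,\sigma^2I)$, where $\sigma\le1$. Then $|\phi-\phi_0|\le\sigma\sqrt\Delta$, and the partial derivatives of $\phi$ of orders one to three are bounded by $C\sigma^{-3}$.

We apply Lindeberg's method. Put $\phi_k(x)=\mathbb E\phi(x+\sum_{l>k}\zeta_l')$ and $\Sigma_k=\sum_{l<k}\zeta_l$. Then
$$\mathbb E\phi\Big(\sum_k\zeta_k\Big)-\mathbb E\phi(\mathbf V')=\sum_k\mathbb E\big[\phi_k(\Sigma_k+\zeta_k)-\phi_k(\Sigma_k+\zeta_k')\big].$$
Expand each term to second order at $\Sigma_k$. The remainders are at most $C\Delta^3\sigma^{-3}(|\zeta_k|^s+|\zeta_k'|^s)$. By (3), the expectations of the first and second order terms in $\zeta_k$ factorize up to an error $C\Delta^2\sigma^{-3}\alpha(q)^{1-2/s}$. What is left is the difference of the covariance matrices. The whole sum is thus at most
$$C\Delta^3\sigma^{-3}\,m\big(m^{-s/2}+\alpha(q)^{1-2/s}+n^{-c_2}\big)$$
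in absolute value.

We have $\alpha(q)\le Cn^{-1/2}$ and $n^c/2\le m\le n^{2c}$. So we can fix $c$ such that this bound and $Cmn^{-1/4}$ are both at most $C\Delta^3\sigma^{-3}n^{-c_3}$, with $c_3>0$ independent of $\varepsilon$. Choosing $\sigma=n^{-c_3/4}$ gives
$$|\mathbb E\phi_0(\mathbf V)-\mathbb E\phi_0(\mathbf V')|\le C\Delta^3n^{-c_3/4}.$$
Testing with $\phi_0(x)=(\chi-\mathrm{dist}(x,A))_+$ for Borel sets $A$ and $\chi\le1$ shows that $\pi(\mathbf V,\mathbf V')\le Cd^3n^{-c_3/8}$. By (A.14),
$$\pi_\infty(P_n,W)\le Cd^{-c_1}+Cd^4n^{-c_3/8}.$$
For $\varepsilon=\min(c,c_3/64)$, both terms decay polynomially in $n$. $\square$
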